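# On the Coverability Problem for Pushdown Threads That Share One Counter

Claude

*Autonomous unpublished manuscript*

**Abstract.** Can one pick a word from each of several context-free languages of counter updates, and interleave these words so that the counter never becomes negative? This is the safety question for recursive threads that synchronize through one counting semaphore. We show that it is decidable, for any number of threads and with no restriction on the scheduler. With two semaphores it is undecidable. The proof analyzes the ratios of summary functions to compute a number of context switches that always suffices.

## 1 Introduction

A recursive thread with finite local data is a pushdown system. Two such threads that can synchronize freely already have an undecidable reachability problem [13]. Positive results therefore restrict either the synchronization primitives or the schedules that are explored.

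One of the oldest primitives is the counting semaphore, a shared nonnegative counter that every thread may increment and decrement. A single recursive thread with a semaphore is a one-dimensional pushdown vector addition system (pushdown VAS). Leroux, Sutre and Totzke [9] proved that coverability is decidable for this model. A second thread brings a second stack, so results on pushdown VAS, in any dimension, no longer apply. To our knowledge, decidability was unknown even for two threads and one semaphore.

**Contributions.** We prove that coverability is decidable for any number of pushdown threads sharing one counter. In particular, one can decide whether the threads can be in given control states simultaneously. More precisely, we compute from the instance a number $r$ such that, if the target can be covered at all, it can be covered with fewer than $r$ context switches. The result does not extend to two counters.

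The key idea comes from [9], where nonterminals are classified by the asymptotic *ratio* of their summary function. If the ratio is infinite, then a recursion that raises the counter yields arbitrarily large values, and the parse tree can be truncated there. If it is finite, the recursion is thin. We apply this dichotomy across threads: the counter raised by one thread may be multiplied by another. Where no truncation is possible, we reduce the number of context switches by exchanging subtrees.

**Related work.** For one stack, Bizière and Czerwiński [3] decided reachability in dimension one, and Guttenberg, Keskin and Meyer [5] did so in every dimension. In dimension one, coverability is PSPACE-hard [4], and it becomes undecidable when resets are allowed [14]. Our algorithm uses [3] and the theorem of Atig and Ganty [2] on finite-index grammars.

For several stacks, reachability is decidable with nested locks [7], or under a given bound on context switches [12]. Hague and Lin [6] allow shared integer counters, under restrictions on synchronization and on counter reversals. These last two approaches are underapproximations in general. Our bound shows that context bounding is complete for one semaphore.

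Threads without branching or recursion that share one semaphore were studied by Lu, Klein and Netzer [11], following scheduling results of Abdel-Wahab and Kameda [1]. Lemma 4.1 is a form of the exchange argument used in that setting. There the words are given, whereas we must choose them from infinite languages.

**Outline.** Section 2 fixes notation, and Section 3 presents the model and the results. Section 4 introduces optimal witnesses and the truncation argument. Section 5 gives the exchange arguments. Section 6 combines the two and derives the algorithm. Auxiliary statements of Section 3 are proved in the appendix.

## 2 Preliminaries

**Words.** Let $A=\{-1,0,1\}$. The sum of the letters of $z\in A^*$ is written $\Sigma z$. When $z$ is read from $x\in\mathbb N$, its *levels* are the numbers $x+\Sigma u$ for the prefixes $u$ of $z$. The word is *executable* from $x$ if no level is negative. It is then executable from every larger number.

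**Context-free grammars.** A grammar $G=(V,A,R)$ has rules of the forms $X\to YZ$ and $X\to a$. For $w\in(V\cup A)^*$, let $L(w)=\{z\in A^*\mid w\Rightarrow^*z\}$. We assume that $L(X)\neq\emptyset$ for all $X\in V$. A nonterminal $Y$ is *derivable* from $X$ if $X\Rightarrow^*\alpha Y\beta$ for some $\alpha,\beta$. A *cycle at $X$* is a pair $(u,v)$ of terminal words with $X\Rightarrow^*uXv$. Its *left sum* is $\Sigma u$, its *right sum* is $\Sigma v$, and its *total* is $\Sigma uv$. Throughout,
$$N=|V|,\qquad M=2^N,\qquad E=(N+1)M.$$

**Parse trees.** Parse trees are binary trees labeled by nonterminals. A leaf labeled $X$ carries a letter $a$ with $X\to a$. Two nodes are *disjoint* if neither lies in the subtree of the other.

A *path* is a sequence of nodes, each a child of the previous one. A *branch* is a path from the root to a leaf. Every step of a path has a *sibling*, the child that is not taken, which is a left or a right sibling. The yields of the left siblings form the *left word* of the path, and those of the right siblings form its *right word*. Their sums are the left and right sums of the path.

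A path with at least one step whose two ends have the same label gives a cycle, and we call it a cycle too. *Deleting* it means replacing the subtree at its upper end by the subtree at its lower end. A tree without cycles has at most $M/2$ leaves, so each $L(X)$ contains a word of length at most $M$.

*Remark 2.1.* Every path splits into cycles and fewer than $N$ further steps. Indeed, jump from the current node to the last node with the same label, take one step, and repeat.

## 3 Parallel Grammar-Controlled Vector Addition Systems

Following [9], a *grammar-controlled vector addition system* (GVAS) is a context-free grammar whose terminals are integer vectors.

**Definition 3.1.** A *parallel GVAS* consists of a grammar $G=(V,A,R)$ and nonterminals $S_1,\dots,S_k$. Its *coverability problem* asks, given $c,d\in\mathbb N$, whether some interleaving $z$ of words $w_1\in L(S_1),\dots,w_k\in L(S_k)$ is executable from $c$ and satisfies $c+\Sigma z\ge d$.

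We call such a $z$ a *run*. A *block* is a maximal factor of the run contributed by a single $w_i$. The number $k$ is part of the input.

The sequences of updates that lead a pushdown thread to a given control state form a context-free language. So the problem captures simultaneous control-state reachability. Our normal form loses no generality. The empty word can be replaced by $0$, and larger updates can be split into unit steps. To regroup the unit steps in a run, move the parts of an increment to the first of them, and the parts of a decrement to the last.

**Theorem 3.2.** *Coverability is decidable for parallel GVAS.*

Most of the paper is devoted to the following bound.

**Theorem 3.3.** *From $G$, $k$ and $d$ one can compute a number $r$ such that every positive instance with these parameters has a run with at most $r$ blocks.*

The restriction to one counter is necessary, by a variant of the usual reduction from the intersection problem for context-free languages.

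**Proposition 3.4.** *With two shared counters, coverability is undecidable for $k=2$.*

*Assumption.* From now on $k\ge2$, since the case $k=1$ is the theorem of [9].

As in [9], the *displacement*, *summary function* and *ratio* of $w\in(V\cup A)^*$ are
$$\Delta_w=\sup\{\Sigma z\mid z\in L(w)\},$$
$$\sigma_w(x)=\sup\{x+\Sigma z\mid z\in L(w)\text{ executable from }x\},\qquad
\lambda_w=\liminf_{x\to\infty}\frac{\sigma_w(x)}{x}.$$
They describe a thread running alone. We call a nonterminal $X$ *bounded* if $\Delta_X<\infty$, and *unbounded* otherwise.

*Example 3.5.* Let $L(S_1)=\{1^n(-1)^{3n}\mid n\ge1\}$ and $L(Y)=\{(-1)^n1^{2n}\mid n\geq 1\}$, and let $S_2\to YY$. From $c=0$, neither thread can finish alone. Together they cover every $d$: the first lends $n$, the second turns it into $4n$, and the first takes back $3n$.

*Example 3.6.* Let $z_i=(-1)^i1^{i+1}$ for $1\le i\le n$. One thread executes $z_1z_3\cdots$ and the other $z_2z_4\cdots$, from $c=1$. The lowest point of $z_i$ can be passed only after $i-1$ of these factors are complete. So they are completed in order, and every run has at least $n$ blocks.

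The next lemma collects the facts on ratios that we take from [9], with an explicit constant in item 3.

**Lemma 3.7.**
1. *We have $\lambda_w\ge1$ and $\lambda_{ww'}\ge\lambda_w\lambda_{w'}$. If $w\Rightarrow^*w'$, then $\lambda_w\ge\lambda_{w'}$.*
2. *If $X$ is bounded, then no cycle at a nonterminal derivable from $X$ has a positive total. Moreover, some $e_X\in L(X)$ has length at most $M$ and sum $\Delta_X$.*
3. *If $X$ is unbounded, then $\lambda_X\ge1+1/M$.*
4. *If $X\Rightarrow^*\alpha X\beta$ and $\alpha\beta$ contains an unbounded nonterminal, then $\lambda_X=\infty$.*
5. *Let $\lambda_X=\infty$, and let $(u,v)$ be a cycle at $X$ with $\Sigma u>0$ and $u$ executable from $x$. Then $\sigma_X(x)=\infty$.*

Infinite summaries also arise by combining two cycles.

**Lemma 3.8.** *Let $(u',v')$ be a cycle at $X$ with $\Sigma u'>0$ and $u'$ executable from $x$. Then $\sigma_X(x)=\infty$ in each of the following cases:*
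1. *$\Sigma u'v'>0$;*
2. *some cycle $(u,v)$ at a nonterminal derivable from $X$ satisfies $\Sigma uu'\ge0$ and $\Sigma uu'v'v>0$.*

A bounded nonterminal may still lend a large amount to other threads, as $S_1$ does in Example 3.5. It can always do so by going up once and down once, up to a fixed error.

**Lemma 3.9.** *Let $X$ be bounded, let $y\in L(X)$, and let $y_1$ be a nonempty prefix of $y$. There is a word $z^-z^+\in L(X)$ with $z^-$ nonempty such that:*
- *$\Sigma z^-\ge\Sigma y_1$ and $\Sigma z^-z^+\ge\Sigma y$;*
- *every factor of $z^-$ has sum at least $-E$, and every factor of $z^+$ has sum at most $E$.*

## 4 Optimal Witnesses

A *witness* consists of parse trees for $S_1,\dots,S_k$, called *threads*, and an interleaving of their leaves that forms a run. It is *optimal* if it has the fewest blocks and, subject to that, the fewest leaves. We fix an optimal witness for a positive instance.

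Consider a thread $T$. A *pause* of $T$ is the factor of the run between two consecutive blocks of $T$. The leaf of $T$ just before a pause is *marked*. A node is marked if its subtree contains a marked leaf.

The *span* of a node $t$ is the factor of the run made of the leaves below $t$ and the pauses that follow those leaves. Let $\mathrm{in}(t)$ and $\mathrm{out}(t)$ be the levels at the start and at the end of the span. If $t$ has children $t_0,t_1$, then
$$\mathrm{in}(t)=\mathrm{in}(t_0),\qquad \mathrm{out}(t_0)=\mathrm{in}(t_1),\qquad \mathrm{out}(t_1)=\mathrm{out}(t).$$
So $T$ is annotated like a flow tree of [9], except that marked leaves also carry the effect of the other threads.

**Lemma 4.1.** *In any witness with the fewest blocks, let $\beta,\beta'$ be consecutive blocks of a thread, separated by the pause $\pi$. If $\Sigma\beta'\ge0$, then $\Sigma\pi>0$ and $\Sigma\beta>0$. If $\Sigma\beta\le0$, then $\Sigma\pi<0$ and $\Sigma\beta'<0$.*

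*Proof.* Suppose that a factor of nonpositive sum is directly followed by a factor of nonnegative sum. After exchanging them, neither starts at a lower level than before. Exchanging $\beta$ with $\pi$, or $\pi$ with $\beta'$, merges two blocks and splits none. Hence neither $\Sigma\beta\le0\le\Sigma\pi$ nor $\Sigma\pi\le0\le\Sigma\beta'$ is possible. ∎

Call $\pi$ *rising* if $\Sigma\beta'>0$, and *falling* if $\Sigma\beta<0$. By the lemma, the block sums of a thread are first positive, then zero at most once, then negative. So the rising pauses come first, the falling pauses come last, and at most two pauses are neither. A rising and a falling pause are never consecutive.

We now define two constants. The first components of the cycles at $X$ form an effectively context-free language. By Parikh's theorem, we can decide whether one of them has positive sum. We can thus compute $J\ge2M$ such that every nonterminal having a cycle with positive left sum has such a cycle $(u,v)$ with $|u|\le J$.

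By [9], it is decidable whether $\sigma_X(x)\ge y$. We can thus compute $K\ge J$ such that every true inequality $\sigma_X(x)\ge y$ with $x,y<J$ is attested by a word of length at most $K$.

A node $t$ is *tame* if its label is bounded, or if it is unmarked and $\mathrm{in}(t),\mathrm{out}(t)<J$.

**Lemma 4.2.** *The subtree of an unmarked tame node has at most $K$ leaves.*

*Proof.* Let $t$ be such a node, with label $X$. Its span is its yield. If $X$ is bounded and $\mathrm{in}(t)\ge M$, this yield can be replaced by $e_X$. If $X$ is bounded and $\mathrm{in}(t)<M$, then $\mathrm{out}(t)<2M$. So in all remaining cases $\mathrm{in}(t),\mathrm{out}(t)<J$, and the yield can be replaced by a word of length at most $K$. Optimality gives the claim. ∎

A *time* is a position in the run. It is *early* if at least $k+2$ blocks lie entirely after it. This holds whenever $k$ pauses of one thread lie after it. A thread *stands at* a node $t$ when the leaves it has executed are exactly those to the left of $t$. A *loan* is a cycle in a thread with positive left sum. Let
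$$n_0=NM^2.$$
The next lemma is our version of the truncation argument of [9].

**Lemma 4.3.** *Let $\tau$ be an early time at which a thread $T$ stands at a node $t$ labeled $X$.*
1. *If $x$ is the level at time $\tau$, then $\sigma_X(x)<\infty$.*
2. *If $t$ is the lower end of a loan, then $\lambda_X<\infty$. In that case, moreover, no other thread has $n_0$ pairwise disjoint nodes with unbounded labels whose leaves all come after $\tau$.*

*Proof.* The *support* at a given time is $c$ plus the sum of the letters executed so far by the threads other than $T$. Choose $\tau^*\le\tau$ with the largest support. Follow the run up to $\tau^*$, and then let $T$ run alone until it stands at $t$. This is executable, because each of these letters was originally executed with no more support. It ends at a level $x^*\ge x$. For the same reason, the left word of any path ending in $t$ is executable from $x^*$, provided that its sum is positive.

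As $\tau$ is early, no witness can agree with the run up to $\tau^*$ and then finish within $k+1$ further blocks.

Suppose that $\sigma_X(x^*)=\infty$. Then $T$ can execute a word of $L(X)$ that reaches an arbitrarily high level, and finish its own word. The other threads then finish one after another. This takes at most $k$ further blocks, which is impossible. So $\sigma_X(x^*)<\infty$. Item 1 follows, and Lemma 3.7(5) gives the first claim of item 2.

For the second claim, let $(u,v)$ be the loan, and suppose that a thread $T'\neq T$ has $n_0$ nodes as described. The labels along the loan form a closed walk, which decomposes into simple closed walks. One of these has positive left sum. Replace its right siblings by words of length at most $M$. This gives a cycle $(u_1,v_1)$ with $\Sigma u_1>0$ and $|v_1|\le NM$, at some $Y$ derivable from $X$.

Fix terminal words with $X\Rightarrow^*u_0Yv_0$, a word $z\in L(Y)$, and a number $j$ such that $u^ju_0u_1$ is executable from $x^*$. For large $n$, continue from level $x^*$ as follows.

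- Thread $T$ executes $u^ju_0u_1^n$. The level is now at least $n$.
- Thread $T'$ finishes. In the rest of its word, we replace the yields of the $n_0$ nodes by their labels. By Lemma 3.7, the resulting word has ratio at least $(1+1/M)^{n_0}\ge NM+1$. So $T'$ can finish at a level of at least $(NM+\frac12)n$.
- Thread $T$ executes $zv_1^nv_0v^j$ and the rest of its word. The remaining threads then finish one after another.

The last stage has at most $NMn+O(1)$ letters. For large $n$, it is therefore executable and ends above $d$. We have used at most $k+1$ further blocks, a contradiction. ∎

## 5 Merging Pauses

In this section we modify one thread $T$. We exchange subtrees with equal labels, replace subtrees with a bounded label $X$ by a tree for $e_X$, and move pauses. Each such *merge* replaces a factor $f$ of the run by a word $f'$ with two properties.

- The letters of the other threads keep their order, no pause is split, and two pauses become adjacent. So the number of blocks decreases.
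- We have $\Sigma f'\ge\Sigma f$. So no level outside $f'$, or at either end of $f'$, is lower than before.

To reach a contradiction, it remains to show that no level inside $f'$ is negative. These levels can be estimated from either end of $f'$.

When the pauses involved are falling, we read the run from right to left and negate every letter, including those of the words we insert. This does not change the levels. Sums, order, "start" and "end" then refer to the *reading direction*. By Lemma 4.1, the following holds for pauses of either kind:

> $(\ast)$ Each pause has positive sum, and starts at a higher level than the one at which the previous pause of its kind ends.

We first count marked nodes at low levels. Let
$$\nu(h)=2N(h+2M)^2+3.$$

**Lemma 5.1.** *A family of pairwise disjoint marked nodes of $T$ has at most $\nu(h)$ members in each of the following cases:*
1. *every member $t$ satisfies $\max(\mathrm{in}(t),\mathrm{out}(t))<h$;*
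2. *every member $t$ has a bounded label and satisfies $\min(\mathrm{in}(t),\mathrm{out}(t))<h$.*

*Proof.* Call a marked node rising, or falling, if all pauses in its span are. At most two members of the family are neither. For the others, let $\mathrm{entry}(t)$ and $\mathrm{exit}(t)$ be the levels at the start and at the end of the span, in the reading direction.

*Claim.* Let $s,t$ be disjoint nodes with the same direction, the same label $X$ and the same entry level $b$, with $s$ read first. Then $\mathrm{exit}(s)\ne\mathrm{exit}(t)$. If $X$ is bounded, then also $\mathrm{exit}(t)<b+M$.

Consider the factor $f_s\,g\,f_t$ of the run, where $f_s$ and $f_t$ are the two spans. All its pauses have the same direction. Write $f_t=y\pi y'$, where $\pi$ is the first pause in $f_t$. Let $P$ be the concatenation of the pauses in $f_sg$, and let a bar denote erasing pauses. We replace the factor by
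$$y\,P\,\pi\,y'\;\bar g\;z,$$
where $z$ is $\bar f_s$ or $e_X$. Thus the subtree of $t$ moves to the place of $s$.

The word $y$ starts at level at least $b$. So it is executable, and it ends no lower than the old start of $\pi$. By $(\ast)$, the word $P\pi y'$ is then executable, and it ends at level at least $\mathrm{exit}(t)+\Sigma P$.

Suppose that $\mathrm{exit}(s)=\mathrm{exit}(t)$, and take $z=\bar f_s$. Then $\bar g$ starts at least $\Sigma P$ above the old start of $g$. So it is executable, and its final level exceeds $b$ by at least the sum of the pauses of $f_s$. Hence $\bar f_s$ is executable too, a contradiction.

Suppose that $X$ is bounded and $\mathrm{exit}(t)\ge b+M$, and take $z=e_X$. Estimating from the end, all levels in $e_X$ are at least $b$. So $\bar g$ ends no lower than $g$ did. The erased pauses have positive sums, so every level in $\bar g$ is at least the corresponding old level. This contradiction proves the claim.

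In case 1, the claim bounds the family by $2Nh^2+2$.

In case 2, we first show that $\mathrm{entry}(t)<\mathrm{exit}(t)+M$ for all rising or falling members, with at most one exception. For a falling node labeled $X$, this holds because $\mathrm{out}(t)-\mathrm{in}(t)<\Delta_X\le M$.

Let $t$ be a rising member, labeled $X$, that violates the inequality and does not contain the last rising pause. Consider the factor $f_t\,g\,\pi$, where $\pi$ is the next pause. Replace it by $e_X\,g\,P\,\pi$, where $P$ now collects the pauses of $f_t$. The word $e_X$ is executable and ends at level at least $\mathrm{exit}(t)$. By $(\ast)$, the rest is executable too, a contradiction.

So all but three members have a direction and an entry level $b<h+M$. By the claim, at most $b+M+1\le h+2M$ members share a direction, a label and the entry level $b$. The bound follows. ∎

At high levels, a sequence of pauses can be merged unless the thread oscillates between them.

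**Lemma 5.2.** *Let $D\ge1$. Consider $2N+3$ pairwise disjoint marked nodes of $T$, with bounded labels and with $\mathrm{in}$ and $\mathrm{out}$ at least $D+2M+E$. Suppose that the gaps, that is, the factors of the run between consecutive spans, contain no pause. Then some gap has a factor of sum at least $D$, and some gap has a factor of sum at most $-D$.*

*Proof.* Apply Lemma 3.9 to the yield of each node. As $y_1$, take a prefix of largest sum among those that end in a marked leaf. Replace the span by $z^-\pi z^+$, where $\pi$ is the concatenation of its pauses.

This lowers no level outside the spans or at their ends. Every old pause starts no lower than before, by the choice of $y_1$. The levels in $z^-$ are at least $\mathrm{in}-E$, and those in $z^+$ are at least $\mathrm{out}-E$. So we obtain a witness. It has no more blocks than the old one, hence it has the fewest blocks, and Lemma 4.1 applies to it.

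Each of our nodes now has exactly one pause. At most two of these pauses have no direction, so $N+1$ consecutive ones have the same direction. In the reading direction, this part of the run has the form
$$z_0^-\pi_0z_0^+\;g_0\;z_1^-\pi_1z_1^+\;g_1\cdots g_{N-1}\;z_N^-\pi_Nz_N^+ .$$
In either direction, every factor of $z_i^-$ has sum at least $-E$. The conclusion of the lemma does not depend on the direction. Let $e_i$ be the word $e_X$ for the label $X$ of the $i$-th node.

First, every $g_i$ has a prefix of sum at most $-(D+M)$. Otherwise, replace $z_i^-\pi_iz_i^+g_iz_{i+1}^-\pi_{i+1}$ by
$$e_i\,g_i\,z_{i+1}^-\,\pi_i\,\pi_{i+1}.$$
Estimating from the start, the levels in $e_ig_iz_{i+1}^-$ are at least $(D+2M+E)-M-(D+M)-E=0$. Estimating from the end and using $(\ast)$, both pauses end no lower than before. This is a contradiction.

It remains to find a factor of sum at least $D$. Suppose that no $g_i$ has one. Then $\Sigma g_i\le-M$ for all $i$. Choose $i<j$ such that the $i$-th and $j$-th nodes have the same label. Replace everything from $z_i^-$ to $z_j^+$ by
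$$z_j^-\;\pi_i\cdots\pi_j\;z_j^+\;w,\qquad\text{where } w=g_ie_{i+1}\,g_{i+1}e_{i+2}\cdots g_{j-1}e_j .$$
Estimating from the start, $z_j^-$ is executable.

Each pair $g_le_{l+1}$ has nonpositive sum. Hence $\Sigma w\le0$, and every suffix of $w$ has sum at most $D+M$. Estimating from the end, $w$ is executable, and $z_j^+$ ends no lower than before. By $(\ast)$, each of $\pi_j,\dots,\pi_i$ also ends no lower than before. This is again a contradiction. ∎

## 6 Bounding the Number of Blocks

We bound the number of marked siblings along any branch of any thread. The *trunk* of a branch is its initial part, made of the nodes whose span contains at least $k$ pauses. At most $k$ steps outside the trunk have a marked sibling. The span of a trunk node $t$ starts at an early time. If $t$ is labeled $X$, Lemma 4.3 therefore gives
$$\sigma_X(\mathrm{in}(t))<\infty.\tag{1}$$

A *component* is a maximal subpath of the trunk whose labels are derivable from one another. There are at most $N$ components, joined by fewer than $N$ steps. All labels in a component have the same ratio. Define
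$$D_0=K(NK)^2,\qquad D=(4N+6)D_0+2K,$$
$$H=D+2M+E,\qquad W=(\nu(H)+1)(12N+15).$$

The first lemma covers the thin case. Its pigeonhole step is the classical hill-cutting argument for one-counter systems [15].

**Lemma 6.1.** *A subpath of a component whose siblings are all tame has at most $W$ marked siblings.*

*Proof.* Suppose that it has more. Its marked siblings have bounded labels. By Lemma 5.1, at most $\nu(H)$ of them have $\mathrm{in}$ or $\mathrm{out}$ below $H$. So there are three consecutive subpaths, each with exactly $4N+5$ marked siblings, in which no marked sibling is of this kind.

Each of the three has at least $2N+3$ marked siblings on one side, left or right. Choose two for which this side is the same, and call them *windows*. The *side sum* of a path is its sum on that side.

By Lemma 5.2, in each window some gap on that side has a factor of sum at least $D$. Gaps consist of yields of unmarked siblings, which have length at most $K$ by Lemma 4.2. Discarding the incomplete yields at the two ends of the factor gives a subpath with side sum at least $D-2K$. Its marked siblings are all on the other side. Removing their steps leaves at most $4N+6$ pieces.

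So each window contains a path without marked siblings and with side sum at least $D_0$. In the same way, it contains one with side sum at most $-D_0$. If the side is the left, take the negative path in the upper window and the positive path in the lower window. If it is the right, do the opposite.

For each $j\in\{0,\dots,(NK)^2\}$, consider the first node of the positive path at which the accumulated side sum is at least $jK$. Consider also the first node of the negative path at which it is at most $-jK$. Record their labels and the two overshoots, which lie in $\{0,\dots,K-1\}$. Two values of $j$ give the same record.

This yields two cycles without marked siblings and with opposite nonzero side sums. Let $p,q$ be the left and right sums of the upper cycle, and $p',q'$ those of the lower cycle. Then
$$p'=-p>0\qquad\text{or}\qquad q=-q'>0 .$$
Each of the four words of these cycles is a contiguous factor of the run.

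If $p'\le0$, then $q'<0$. Deleting the lower cycle then gives a witness with fewer leaves and no more blocks. So $p'>0$. By (1) and Lemma 3.8(1), we have $p'+q'\le0$, hence $q'<0$.

The two cycles lie in the same component. By (1) and Lemma 3.8(2), we cannot have both $p+p'\ge0$ and $p+p'+q'+q>0$. Since $p+p'=0$ or $q+q'=0$, it follows that
$$p+p'\le0\qquad\text{and}\qquad p+p'+q'+q\le0 .$$
Now delete both cycles. After the four deleted factors, the levels are raised respectively by
$$-p,\qquad-(p+p'),\qquad-(p+p'+q'),\qquad-(p+p'+q'+q).$$
These numbers are nonnegative, which contradicts optimality. ∎

**Lemma 6.2.** *A component has at most $W$ marked left siblings, and its unmarked left siblings are tame. If its ratio is finite, it has at most $W$ marked siblings in all.*

*Proof.* If the ratio is finite, all siblings have bounded labels by Lemma 3.7(4), and Lemma 6.1 applies. So assume that the ratio is infinite.

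Suppose that some label of the component has a cycle with positive left sum. Then all its labels have one, since that cycle can be iterated. By Lemma 3.7(5), inequality (1) and the choice of $J$, every node $t$ of the component satisfies $\mathrm{in}(t)<J$. So every left sibling has $\mathrm{in}$ and $\mathrm{out}$ below $J$. The unmarked ones are tame. By Lemma 5.1, at most $\nu(J)\le W$ are marked.

Suppose instead that no label has such a cycle. Then all left siblings have bounded labels. By Remark 2.1, every subpath has left sum at most $NM$. So every factor of a gap between consecutive marked left siblings has sum at most $NM+2K<D$.

By Lemma 5.2, among any $2N+3$ consecutive marked left siblings, one has $\mathrm{in}$ or $\mathrm{out}$ below $H$. By Lemma 5.1, there are then at most $(\nu(H)+1)(2N+3)\le W$ marked left siblings. ∎

Consequently, every branch of every thread has at most
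$$n_1=N(W+1)+k$$
marked left siblings. It remains to count the marked right siblings in components of infinite ratio. Let
$$B=d+kN(n_1+1)M.$$

**Lemma 6.3.** *Let $t$ be a node of a thread $T$ whose label has infinite ratio. Suppose that the path from the root to $t$ has at least $k$ marked right siblings, and at least $n_0$ right siblings with unbounded labels. Then $\mathrm{out}(t)<B$.*

*Proof.* Let $\tau$ be the end of the span of $t$. The marked right siblings make $\tau$ early. For each thread that is unfinished at time $\tau$, consider the branch to its next leaf. The thread stood at every node of this branch at some time up to $\tau$.

None of these branches contains a loan. For threads other than $T$, this follows from Lemma 4.3(2), because the $n_0$ unbounded right siblings come after $\tau$.

The branch of $T$ leaves the ancestors of $t$ by a step to a right child, and has no left sibling afterwards. So the upper end of a loan on it would be an ancestor of $t$. Its label would have infinite ratio, which Lemma 4.3(2) also excludes.

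Cut each branch at its at most $n_1$ steps with a marked left sibling. In each piece, delete the cycles given by Remark 2.1. Their left words are contiguous factors of the run before $\tau$, and have nonpositive sums. So the shortened prefix of the run is executable, has no more blocks, and ends at level at least $\mathrm{out}(t)$.

Each shortened branch has fewer than $N(n_1+1)$ steps. By expanding its right siblings into words of length at most $M$, each thread can finish within $N(n_1+1)M$ letters. If $\mathrm{out}(t)\ge B$, the threads can thus finish one after another, ending at level at least $d$. This takes at most $k$ further blocks, although $\tau$ is early. ∎

*Proof of Theorem 3.3.* Consider a component of infinite ratio. Its *upper part* extends from the top through the step that has the $n_0$-th right sibling with an unbounded label. If there are fewer such siblings, the upper part is the whole component.

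By Lemma 6.2, at most $n_0+W$ siblings of the upper part are not tame. Apply Lemma 6.1 to the subpaths between them. It follows that the upper part has at most $(n_0+W+1)(W+1)$ marked siblings.

The rest of the component has at most $W$ marked left siblings. Set aside its $k$ topmost marked right siblings. For any other marked right sibling, Lemma 6.3 applies to both ends of its step. So its $\mathrm{in}$ and $\mathrm{out}$ are below $B$. By Lemma 5.1, there are at most $\nu(B)$ such siblings.

Every component, of finite or infinite ratio, thus has at most
$$Q=(n_0+W+1)(W+1)+W+k+\nu(B)$$
marked siblings. Every branch has at most $n_2=N(Q+1)+k$ of them.

Follow the branch that always enters a child with the most marked leaves. At a step with a marked sibling, at least half of the marked leaves remain below. At any other step, all of them do. So each thread has at most $2^{n_2}$ marked leaves, and the run has at most
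$$r=k(2^{n_2}+1)$$
blocks. All constants involved are computable from $G$, $k$ and $d$. ∎

To decide the existence of a run with few blocks, we use two known results. Call a grammar *non-branching* if it has no derivation $X\Rightarrow^*\alpha X\beta X\gamma$. Such grammars are called thin in [3], where they are shown to have finite index.

- From a one-dimensional GVAS and a nonterminal $X$, one can compute a non-branching one-dimensional GVAS whose start symbol has the same reachability relation as $X$ [3]. This relation consists of the pairs $(x,x+\Sigma z)$ with $z\in L(X)$ executable from $x$.
- In every dimension, reachability between two given vectors is decidable for GVAS of finite index [2].

*Proof of Theorem 3.2.* Compute $r$. Enumerate all $m\le r$ and all assignments of the blocks $1,\dots,m$ to threads in which every thread receives a block. For each assignment we build a GVAS that runs the threads one after another, with a separate counter for each block, in the manner of Lal and Reps [8]. Its counters are $x_1,\dots,x_m$ and $y_2,\dots,y_m$.

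There is a nonterminal $X_{j,j'}$ for each $X\in V$ and all blocks $j\le j'$ of the same thread.

- The nonterminal $X_{j,j}$ starts a fresh copy of the non-branching GVAS for $X$, acting on $x_j$.
- For $j<j'$, there is a rule $X_{j,j'}\to Y_{j,l}Z_{l',j'}$ for each rule $X\to YZ$ and all blocks $l,l'$ of that thread with $j\le l\le l'\le j'$.

The start symbol generates three stages.

1. Repeatedly choose $j\ge2$, and increment both $x_j$ and $y_j$.
2. For each $i$, run $(S_i)_{j,j'}$, where $j$ and $j'$ are the first and last blocks of thread $i$.
3. Repeatedly decrement $x_m$, or choose $j\ge2$ and decrement both $x_{j-1}$ and $y_j$.

The source has $x_1=c$, and the target has $x_m=d$. All their other entries are zero.

Stage 1 guesses the level at the start of each block. Stage 2 executes block $j$ on $x_j$. Stage 3 reaches the target exactly when each block ends at the level where the next one starts, and the last block ends at level at least $d$. The copies preserve reachability relations. Hence the instance has a run with at most $r$ blocks if and only if the target is reachable for some assignment.

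In a rule for $X_{j,j'}$ with $j<j'$, the index intervals of the children are contained in $[j,j']$, and at most one of them equals it. Stages 1 and 3 are regular. So the grammar is non-branching, and its reachability problem is decidable. ∎

The result extends to an unbounded pool of identical threads.

**Corollary 6.4.** *Given an instance and a nonterminal $S_0$, it is decidable whether the instance becomes positive after adding some number of threads, each executing a prefix of a word in $L(S_0)$.*

*Proof.* Let $P$ be the set of these prefixes. We show that the pool can be replaced by one thread with the context-free language $P^*$. The pool can clearly simulate that thread.

Conversely, take a run that uses the pool. If no added thread ever executes a prefix of positive sum, erase all added threads. Otherwise, consider the first time at which one of them completes such a prefix $u$. Up to that time, the run remains executable after erasing the added threads, and $u$ is executable from its highest level. Insert $u^n$ at that point. For large $n$, the original threads can then finish above $d$. ∎

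## 7 Conclusion

Safety is decidable for recursive threads that share one counting semaphore, and undecidable when they share two. With one semaphore, a computable number of context switches always suffices. We obtained this bound by applying the ratio dichotomy of [9] across threads and combining it with exchanges of subtrees.

The problem inherits PSPACE-hardness from the case of one thread [4]. Our algorithm gives no useful upper bound, because it ends with a reachability query in high dimension. The exact complexity remains open, as do exact reachability of a counter value and the extension to threads that fork and join recursively. It would also be natural to study the boundedness problems of [10] for several threads.

## A Proofs for Section 3

*Proof of Proposition 3.4.* It is undecidable whether two context-free languages $L_1,L_2\subseteq\{0,1\}^+$ intersect. Define a morphism by $\varphi(0)=abba$ and $\varphi(1)=baab$. Thread $i$ executes a word of $\varphi(L_i)$.

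In thread 1, the letter $a$ increments the first counter and $b$ decrements the second. In thread 2, the letter $a$ decrements the first counter and $b$ increments the second. The source and the target are zero.

If $w\in L_1\cap L_2$, the threads can execute $\varphi(w)$ in lockstep, with each increment just before the matching decrement.

Conversely, take an executable interleaving of $\varphi(w_1)$ and $\varphi(w_2)$. The final counter values force $|w_1|=|w_2|$. Let $a^i_j$ and $b^i_j$ be the times of the $j$-th $a$ and the $j$-th $b$ in thread $i$. Executability gives $a^1_j<a^2_j$ and $b^2_j<b^1_j$.

Suppose that $w_1$ and $w_2$ differ at position $l$. Then for $j=2l-1$ or $j=2l$, we have both $b^1_j<a^1_j$ and $a^2_j<b^2_j$. These four inequalities are contradictory. So $w_1=w_2$. ∎

*Proof of Lemma 3.7.*

1. A fixed word $z\in L(w)$ gives $\sigma_w(x)\ge x-|z|$ for $x\ge|z|$. We have $\sigma_{ww'}(x)\ge\sigma_{w'}(y)$ for every natural number $y\le\sigma_w(x)$. Finally, $w\Rightarrow^*w'$ implies $L(w)\supseteq L(w')$. The three claims follow.

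2. Iterating a cycle with positive total would make $\Delta_X$ infinite. So deleting cycles from a parse tree for $X$ never lowers its sum. Start from a tree of sum $\Delta_X$, and delete cycles until none is left.

3. Take a smallest parse tree for $X$ with sum above $M$. It contains a cycle, and all its cycles have positive totals. Choose a cycle $(u,v)$, at some $Y$, whose upper end is as deep as possible. The subtrees of the two children of that node have no cycles, so $|uv|\le M$.

   Fix terminal words with $X\Rightarrow^*\alpha Y\beta$ and $z\in L(Y)$, and let $C=|\alpha z\beta|$. For $x\geq C$ and $j=\lfloor(x-C)/M\rfloor$, the word $\alpha u^jzv^j\beta$ has length at most $x$. So it is executable from $x$, and its sum is at least $j-C$.

4. Items 1 and 3 give $\lambda_X\ge(1+1/M)\lambda_X$ and $\lambda_X\geq1$.

5. The word $u^n$ leads from $x$ to a level of at least $n$. For large $n$, some word of $L(X)$ then reaches at least $(|v|+1)n$. After $v^n$, the level is at least $n$. ∎

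*Proof of Lemma 3.8.* In case 1, fix $z\in L(X)$ and consider $u'^nzv'^n$. The prefix $u'^n$ is executable. The level after it and the final level both tend to infinity with $n$. The levels in between are at least the smaller of these two, minus a constant. So the word is executable for large $n$, and $\sigma_X(x)=\infty$.

In case 2, write $p,q,p',q'$ for the sums of $u,v,u',v'$. By case 1, we may assume that $q'<0$. Then $p'+p+q>0$. Let $(u,v)$ be a cycle at $Y$. Fix terminal words with $X\Rightarrow^*\alpha Y\beta$ and $z\in L(Y)$, and let $C=|\alpha uzv\beta|$. Consider
$$u'^{\,n+C}\;\alpha\,u^nz\,v^n\beta\;v'^{\,n+C}\in L(X).$$
Its first part is executable and ends at level at least $np'+C$. The levels in its middle part are therefore at least
$$n\cdot\min(p',\;p'+p,\;p'+p+q)\ge0.$$
The final level tends to infinity with $n$. Since $q'<0$, the levels in the last part are at least the final level minus $|v'|$. So the word is executable for large $n$, and $\sigma_X(x)=\infty$. ∎

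*Proof of Lemma 3.9.* Take a parse tree for $y$, and the branch to the last leaf of $y_1$. All labels in this tree are bounded. Replace the subtree of each sibling, labeled $Y$ say, by a tree for $e_Y$. Then repeatedly delete cycles on the branch that have nonpositive left sum. All cycles have nonpositive totals. So neither operation lowers the sum of the whole word, or the sum of its prefix through the chosen leaf.

Let $z^-$ be that prefix in the resulting tree, and let $z^+$ be the rest. Every remaining cycle on the branch has positive left sum, hence negative right sum. By Remark 2.1, every subpath has left sum at least $-(N-1)M$ and right sum at most $(N-1)M$.

A factor of $z^-$ is the left word of a subpath, extended by at most $M$ letters at each end. The same holds for factors of $z^+$ and right words. The two bounds follow. ∎
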